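\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\defof}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\ec{ec}
\DeclareMathOperator\ed{ed}
\DeclareMathOperator\mspan{span}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cex}[thm]{Counterexample}

\title{The Expected Codimension in Flag Varieties and for Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Ford attached an expected codimension to every matroid and proved that it is the true codimension for positroid varieties, the projections of Richardson varieties to a Grassmannian. We extend his invariant to every flag variety $G/P$ and find exactly where his theorem remains true. It holds for all Richardson varieties in every $G/P$. For $G$ simple, it holds for all projected Richardson varieties if and only if $P$ is a Borel subgroup or $G/P$ is a type $A$ variety of flags with consecutive dimensions. In these cases the equality comes from an exact sequence. We also compute the error in Ford's estimate for every regular matroid: it is zero if and only if the matroid has no $R_{10}$ minor.

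\tableofcontents

\section{Introduction}

Prescribing which Pl\"ucker coordinates vanish divides the Grassmannian $G(k,n)$ into pieces indexed by matroids. Their dimensions are hard to compute. Ford \cite{Fo} used inclusion--exclusion on rank conditions to define an estimate $\ec(M)$ for the codimension of the piece indexed by $M$, and proved that it is correct when $M$ is a positroid. Positroid varieties are the projections of Richardson varieties to $G(k,n)$, and both these projections and the division by matroids make sense in any flag variety $X=G/P$. This paper determines how far Ford's theorem extends.

All varieties are over $\C$. The group $G$ is connected and reductive, with maximal torus $T$ and opposite Borel subgroups $B,B^-$ containing $T$. The root hyperplanes cut the real span of the cocharacters into relatively open cones, which we call \defof{faces}; the open ones are \defof{chambers}. For a face $F$, let $P_F\supseteq T$ be the parabolic subgroup whose roots are those that are nonnegative on $F$. The \defof{matroid} $M$ of $x\in X$ records which extremal Pl\"ucker coordinates are nonzero at $x$. The set $X^\circ(M)$ of points with this matroid is the intersection of the orbits $P_Fx$, and we write $X(M)$ for its closure.

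As an example, take a flag in $\mathbb P^2$ whose point lies on a coordinate line, whose line passes through the opposite coordinate point, and which is otherwise general. Four of the six chambers give orbits of codimension 1, and the other two give dense orbits. But there are only two conditions here. Each is seen by two adjacent chambers, and also by the wall between them. Subtracting the contribution of the walls gives the correct codimension $4-2=2$. This suggests the following definition.

\begin{defn}\label{def:ec}
Let $M$ be the matroid of $x\in X$. Its \defof{expected codimension} and \defof{expected dimension} are
\[\ec(M)=\sum_F(-1)^{\codim F}\codim_X(P_Fx),\qquad \ed(M)=\dim X-\ec(M).\]
We say $M$ \defof{has expected codimension} if $\ec(M)=\codim X(M)$. We call $M$ \defof{exact} if $X^\circ(M)$ is smooth and irreducible and, at each of its points $x$, the sequence
\begin{equation}\label{eq:seq}
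0\to T_xX^\circ(M)\to T_xX\to\bigoplus_{\codim F=0}N_F\to\bigoplus_{\codim F=1}N_F\to\cdots\to0
\end{equation}
is exact. Here $N_F$ is the normal space to $P_Fx$ at $x$, and the maps are described in Section \ref{sec:properties}.
\end{defn}

An exact matroid has expected codimension, and Proposition \ref{prop:formula} shows that on a Grassmannian $\ec$ is Ford's invariant. Our main results are the following.

\begin{thm}\label{thm:rich}
Every Richardson variety in every $G/P$ is $X(M)$ for an exact matroid $M$.
\end{thm}

\begin{thm}\label{thm:class}
Let $G$ be simple and $B\subseteq P\ne G$. The following are equivalent:
\begin{enumerate}
\item Every projected Richardson variety in $G/P$ has codimension $\ec(M)$, where $M$ is the matroid of its general point.
\item Every projected Richardson variety in $G/P$ is $X(M)$ for an exact $M$.
\item No projected Richardson variety other than $G/P$ contains every $T$-fixed point.
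\item Either $P=B$, or $G$ has type $A$ and $G/P=Fl(a,a+1,\ldots,b;n)$.
\end{enumerate}
\end{thm}

Ford's theorem is statement (1) in the case $a=b$. Our proof does not use it, and (2) strengthens it even there. Condition (3) shows that outside the cases in (4), no invariant of the matroid could give the codimension of every projected Richardson variety.

One could still hope that the matroid $M$ of a general point of a projected Richardson variety, which we call a \defof{positroid}, always has expected codimension, even though $X(M)$ may be a larger variety. This is false, and in type $A$ we can say exactly when it fails.

\begin{thm}\label{thm:typeA}
Every positroid in $Fl(K;n)$ has expected codimension if and only if $K\cap[2,n-2]$ is a (possibly empty) interval. In that case every positroid is exact.
\end{thm}

We have not determined the analogue of Theorem \ref{thm:typeA} in other types. Our last result returns to ordinary matroids.

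\begin{thm}\label{thm:regular}
Let $M$ be a regular matroid. Decompose it by direct sums and 2-sums into 3-connected pieces, and let $\tau(M)$ be the number of pieces isomorphic to $R_{10}$. Then
\[\codim X(M)=\ec(M)+\tau(M).\]
In particular, $M$ has expected codimension if and only if it has no $R_{10}$ minor.
\end{thm}

Since Ford's paper, Liwski and Mohammadi \cite{LM} have shown that the estimate is correct for realizable, inductively connected, elementary split matroids. Marcott \cite{Ma} has shown that for a transversal matroid it is the codimension of the associated basis shape locus. The type $A$ case of the equivalence of (3) and (4) is essentially due to Bloch and Karp \cite{BK}, following an example of Tsukerman and Williams \cite{TW}: the totally nonnegative cells of $Fl(K;n)$ are determined by their matroids exactly when $K$ is an interval. See also \cite{BEW}. The graphic and cographic cases of Theorem \ref{thm:regular} are a translation of an identity that Panzer \cite{Pa} found while studying Speyer's $g$-polynomial. He suggested that a formula for 3-sums should extend his identity to regular matroids, with a correction for each copy of $R_{10}$. Section \ref{sec:regular} confirms this.

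\section{Coxeter Matroids and Their Varieties}

\subsection{Matroids in $G/P$}
Write $\alpha_i$ and $s_i$, for $i\in I$, for the simple roots and reflections, and $U^\pm$ for the unipotent radicals of $B$ and $B^-$. Let $P\supseteq B$ correspond to $J\subseteq I$. We identify the set $X^T$ of fixed points with the set $W^P$ of minimal representatives of $W/W_J$. The Pl\"ucker coordinate of $w\in W^P$ is nonzero exactly on the chart $\Omega_w=wB^-P/P$. A unipotent group $U_w$, normalized by $T$, acts simply transitively on $\Omega_w$; its roots are the weights of $T_wX$. Thus the matroid of $x$ is $M(x)=\{w:x\in\Omega_w\}$.

Gelfand and Serganova \cite{GS} proved that $M(x)=M(y)$ if and only if $P_Cx=P_Cy$ for every chamber $C$. Since $P_C\subseteq P_F$ when $F\subseteq\overline C$, it follows that $X^\circ(M)=\bigcap_FP_Fx$, and that Definition \ref{def:ec} does not depend on $x$.

If $Z\subseteq X$ is closed, irreducible and $T$-stable, then $Z$ meets $\Omega_w$ exactly when $w\in Z$. So the points of $Z$ with matroid $Z^T$ form a dense open subset of $Z$.

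\subsection{Richardson Varieties}
For $u\le v$ in $W^P$, the orbits $Bv$ and $B^-u$ in $X$ meet transversally in a smooth irreducible variety $R^\circ_{u,v}$ of dimension $\ell(v)-\ell(u)$. Its closure is the \defof{Richardson variety} $R_{u,v}$, whose fixed points form the Bruhat interval $[u,v]$ in $W^P$. A \defof{projected Richardson variety} is the image of a Richardson variety under $\pi:G/B\to G/P$. Each one can be written as $\pi(R_{u,v})$ with $u\in W$ and $v\in W^P$ \cite[\S\S2--3]{KLS}. For $v\in W^P$, the map $\pi:BvB/B\to BvP/P$ is an isomorphism.

\subsection{Type $A$}
For $K=\{k_1<\cdots<k_s\}\subseteq[n-1]$, let $Fl(K;n)$ be the variety of flags $V_{k_1}\subset\cdots\subset V_{k_s}$ in $\C^n$. The matroid of a flag carries the same information as the list of the ordinary matroids of its subspaces. The rank $r_j(S)$ of $S\subseteq[n]$ in the matroid of $V_{k_j}$ is the dimension of the span of the coordinate functions $z_i$, $i\in S$, in $V_{k_j}^*$. We put $r_{s+1}(S)=\#S$.

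The face $F$ containing $\lambda\in\R^n$ corresponds to the chain $\varnothing=S_0\subsetneq\cdots\subsetneq S_m=[n]$ of sets $\{i:\lambda_i\le t\}$. It has codimension $n-m$, and $P_F$ is the stabilizer of the coordinate subspaces $\C^{[n]-S_i}$. Taking orthogonal complements exchanges $P_F$-orbits with $P_{-F}$-orbits, so every statement below about the smallest subspace of a flag has a dual version about the largest.

\section{Properties of the Expected Codimension}\label{sec:properties}

We first compare Definition \ref{def:ec} with Ford's. For functions $f,g$ on the subsets of a finite set $E$, put
\[\ip fg=\sum_{A\subseteq S\subseteq E}(-1)^{\#(S-A)}f(A)g(S).\]
Then $\ip1g=g(\varnothing)$ and $\ip f1=f(E)$. On a disjoint union of ground sets, $\ip{f\otimes f'}{g\otimes g'}=\ip fg\ip{f'}{g'}$. Ford's invariant, for a matroid of rank $k$ with rank function $r$, is $\ip{\#-r}{k-r}$ \cite[\S3]{Fo}.

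\begin{prop}\label{prop:formula}
In $Fl(K;n)$,
\[\ec(M)=\sum_{j=1}^s\ip{r_{j+1}-r_j}{k_j-r_j},\qquad \ed(M)=\sum_{j=1}^s\ip{r_{j+1}-r_j}{r_j}.\]
In particular, $\ec$ agrees with Ford's invariant on $G(k,n)$.
\end{prop}
\begin{proof}
Put $f_j=r_{j+1}-r_j$ and $g_j=k_j-r_j$. The orbit $P_Fx$ contains a coordinate flag, and the numbers $r_j(S_i)$ are constant on the orbit. Counting the tangent weights at that flag which are negative on $F$ gives
\[\codim P_Fx=\sum_j\sum_i\bigl(f_j(S_i)-f_j(S_{i-1})\bigr)g_j(S_i).\]
The chains in which $A\subsetneq S$ are consecutive correspond to pairs of ordered set partitions of $A$ and of $[n]-S$. Over the ordered partitions of any set, the signs $(-1)^{\#\text{elements}-\#\text{blocks}}$ add up to 1. So
\[\ec(M)=\sum_j\sum_{A\subsetneq S}(-1)^{\#(S-A)}\bigl(f_j(A)-f_j(S)\bigr)g_j(S)=\sum_j\ip{f_j}{g_j},\]
where the last step uses $f_j(\varnothing)=0$. The second formula follows because $\sum_j\ip{f_j}{k_j}=\dim Fl(K;n)$.
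\end{proof}

These formulas are unchanged if we repeat a subspace or include $0$ or $\C^n$ in the flag. Since rank functions vanish on $\varnothing$, the product rule shows that $\ed$ is additive under direct sums of flags. It is zero for a flag in $\C^1$, and hence for every coordinate flag.

Next we construct \eqref{eq:seq}. A \defof{system} $\cA$ consists of a vector space $\cA_F$ for each face, with compatible maps $\cA_H\to\cA_F$ for $F\subseteq\overline H$. Let $Q$ be the Minkowski sum of the segments $[0,\beta]$ over all roots $\beta$, and let $Q_F$ be the face of $Q$ on which the elements of $F$ are maximized. Then $\dim Q_F=\codim F$. So we can form the cellular cochain complex of $Q$ with coefficients in $\cA$, whose $i$th term is $\bigoplus_{\codim F=i}\cA_F$. Write $H^i(\cA)$ for its cohomology. Short exact sequences of systems give long exact sequences, and a constant system has cohomology only in degree 0. (Complexes of this sort occur in Klyachko's work on toric vector bundles \cite{Kl}, and the corresponding alternating sums in the theory of valuations \cite{DF,ESS}.)

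Write $\fp_Fx$ for the tangent space to $P_Fx$ at $x$, and $H^i(x)$ for the cohomology of the system $F\mapsto\fp_Fx$. Then
\[\ed(M)=\sum_i(-1)^i\dim H^i(x),\qquad H^0(x)=\bigcap_F\fp_Fx\supseteq T_xX^\circ(M).\]
The tail of \eqref{eq:seq} is the complex of the system $N_F=T_xX/\fp_Fx$. By the long exact sequence, \eqref{eq:seq} is exact if and only if $H^0(x)=T_xX^\circ(M)$ and $H^i(x)=0$ for $i>0$.

All our vanishing results come from one lemma. For a real cocharacter $\rho$, let $F\circ\rho$ be the face containing $\lambda+\varepsilon\rho$, where $\lambda\in F$ and $\varepsilon>0$ is small.

\begin{lem}\label{lem:sweep}
Suppose that $\cA_{F\circ\rho}\to\cA_F$ is an isomorphism for every $F$, and that $\cA$ is constant with value $L$ on the faces whose closures contain $-\rho$. Then $H^0(\cA)\cong L$ and $H^i(\cA)=0$ for $i>0$.
\end{lem}
\begin{proof}
Sort the faces $F$ into classes according to $H=F\circ\rho$. Note that $Q_H$ is the face of $Q_F$ on which $\rho$ is maximal. So each component of the differential either stays within a class or strictly increases the pair $(\max_{Q_H}\rho,\ \dim Q_H)$ in lexicographic order. The complex therefore has a filtration with one subquotient for each class.

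Fix such an $H$. Its span contains $\rho$, and within its span it is defined by linearly independent inequalities $\beta_1,\ldots,\beta_m>0$. A face $F\subseteq\overline H$ is obtained by making some of these equalities, and $F\circ\rho=H$ exactly when each of the chosen $\beta_i$ is positive on $\rho$. So the class of $H$ is a Boolean interval in the face lattice, of rank $d=\#\{i:\beta_i(\rho)>0\}$, and $\cA$ is constant on it. If $d>0$, the subquotient is a shifted augmented cochain complex of a simplex, which is exact.

The classes with $d=0$ are the singletons $\{H\}$ with $-\rho\in\overline H$. These correspond to the faces of the polytope $Q'\subseteq Q$ on which $\rho$ is minimal. So restriction of cochains to $Q'$ is surjective with exact kernel, and on $Q'$ the system is constant.
\end{proof}

As a first application, we describe two situations in which a subspace can be dropped from a flag.

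\begin{lem}\label{lem:forget}
Let $x'$ be a flag in $\C^n$ with smallest subspace $V'$, and let $x$ be obtained by forgetting $V'$. Call their matroids $M'$ and $M$. Let $V$ be the smallest subspace of $x$, or $\C^n$ if there is none.
\begin{enumerate}
\item If $V'=V\cap\{z_e=0\}$ for some $e$, then $H^i(x')\cong H^i(x)$ for all $i$.
\item If $\dim V'=1$, then $M'$ has expected codimension if and only if $M$ does, and $M'$ is exact if $M$ is.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\fp_Fx'\to\fp_Fx$ is surjective; call its kernel $\cA_F$. There is a basis of $\C^n$ adapted both to $x$ and to the subspaces $\C^{[n]-S_i}$. Using it, any endomorphism of $V$ preserving the subspaces $V\cap\C^{[n]-S_i}$ extends by zero to an element of the Lie algebra of $P_F$ preserving $x$. So $\cA_F$ is the tangent space to the orbit of $V'$ under the stabilizer of this filtration of $V$. Fix $\lambda\in F$.

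(1) Regard $V'$ as the line spanned by $z_e$ in $V^*$. Then $\cA_F=\cB_F/\C z_e$, where $\cB_F$ is the smallest of the spaces $\mspan\{z_i:\lambda_i\le t\}\subseteq V^*$ that contains $z_e$. Increasing $\lambda_e$ slightly does not change this space, and it equals $\C z_e$ when $\lambda_e$ is the unique smallest coordinate. Lemma \ref{lem:sweep}, with $\rho$ the $e$th unit vector, shows that $\cA$ has no cohomology.

(2) Let $D$ be the support of $V'$, and $d=\dim(V\cap\C^D)$. Now $\cA_F=\cB_F/V'$, where
\[\cB_F=V\cap\C^{\{i\,:\,\lambda_i\ge t\}},\qquad t=\min_{i\in D}\lambda_i.\]
Let $\rho$ be the indicator vector of $[n]-D$. Then $\cB_{F\circ\rho}=\cB_F$, and $\cB_F=V\cap\C^D$ when $-\rho\in\overline F$. By Lemma \ref{lem:sweep}, $H^i(x')\cong H^i(x)$ for $i>0$, and $\dim H^0(x')=\dim H^0(x)+d-1$.

On the other hand, $M$ determines the dimensions of $V\cap\C^D$ and of each $V\cap\C^{D-\{i\}}$. So $X^\circ(M')$ is an open subset of a $\mathbb P^{d-1}$-bundle over $X^\circ(M)$, and it meets every fiber. Both claims follow.
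\end{proof}

\section{Richardson and Positroid Varieties}

We begin with Theorem \ref{thm:rich}. The idea is to write $\fp_Fx$ as a sum of two systems to which Lemma \ref{lem:sweep} applies in opposite directions. The coordinates we use for this are those of Knutson, Woo and Yong \cite{KWY}.

\begin{proof}[Proof of Theorem \ref{thm:rich}]
Let $R=R_{u,v}$ and $M=R^T$. The set $X^\circ(M)$ meets $R$ in a dense open subset, and it lies in a single $B$-orbit and a single $B^-$-orbit. So it is an open subset of $R^\circ_{u,v}$. In particular it is smooth and irreducible, and $X(M)=R$. Fix $x\in X^\circ(M)$. We have $T_xR=\fb x\cap\fb^-x$, and $T_xR\subseteq\fp_Fx$ for every $F$ because $X^\circ(M)\subseteq P_Fx$. Define systems
\[\cA^+_F=\fp_Fx\cap\fb x,\qquad \cA^-_F=\fp_Fx\cap\fb^-x.\]

Given $F$, choose a chamber $C$ with $F\subseteq\overline C$, and let $w$ be the fixed point in the Bruhat cell $P_Cx$. Then $x\in(U_w\cap P_C)w\subseteq(U_w\cap P_F)w$. The last set is open in $P_Fx=P_Fw$, as one sees by comparing tangent spaces at $w$.

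Put $U_w^\pm=U_w\cap U^\pm$. Each $g\in U_w$ factors uniquely as $g=ag^+=bg^-$, with $a,g^-\in U_w^-$ and $b,g^+\in U_w^+$. The map
\[\Omega_w\to U_w^+\times U_w^-,\qquad gw\mapsto(g^+,g^-)\]
is an isomorphism, since $a$ and $b$ are recovered from the factorization $g^+(g^-)^{-1}=a^{-1}b$. The same argument applies to the group $U_w\cap P_F$, so $(U_w\cap P_F)w$ corresponds to $(U_w^+\cap P_F)\times(U_w^-\cap P_F)$. Write $L_F^\pm$ for the tangent spaces to these two factors at the components of $x$, so that $\fp_Fx=L_F^+\oplus L_F^-$.

The $B$-orbit of $gw$ depends only on $g^-$, and its $B^-$-orbit only on $g^+$. So in these coordinates $Bx\cap\Omega_w=U_w^+\times Y^-$ and $B^-x\cap\Omega_w=Y^+\times U_w^-$ for smooth subvarieties $Y^\pm$. Write $TY^\pm$ for their tangent spaces at the components of $x$. Then $T_xR=TY^+\oplus TY^-$, and the inclusion $T_xR\subseteq\fp_Fx$ says that $TY^\pm\subseteq L_F^\pm$. Hence
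\begin{equation}\label{eq:split}
\cA_F^+=L_F^+\oplus TY^-,\qquad\cA_F^-=TY^+\oplus L_F^-.
\end{equation}
In particular $\cA_F^++\cA_F^-=\fp_Fx$, so we have an exact sequence of systems
\begin{equation}\label{eq:mv}
0\to T_xR\to\cA_F^+\oplus\cA_F^-\to\fp_Fx\to0.
\end{equation}

Now let $\rho$ be strictly dominant, and make the choice $C=F\circ\rho$. A positive root is nonnegative on $F$ if and only if it is positive on $C$, so $U_w^+\cap P_F=U_w^+\cap P_C$. Applying \eqref{eq:split} to both $F$ and $C$ in the same chart gives $\cA^+_{F\circ\rho}=\cA_F^+$. The only face whose closure contains $-\rho$ is the antidominant chamber, where $\cA^+$ has the value $\fb^-x\cap\fb x=T_xR$. By Lemma \ref{lem:sweep}, the cohomology of $\cA^+$ is $T_xR$, in degree 0. Using $-\rho$, the same is true of $\cA^-$.

The long exact sequence of \eqref{eq:mv} now gives $H^i(x)=0$ for $i>0$ and $\dim H^0(x)=\dim R$. So $M$ is exact.
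\end{proof}

For the negative part of Theorem \ref{thm:class} we need a fact about roots. Let $w_J$ be the longest element of $W_J$, and for $i\in J$ define $i'\in J$ by $w_J\alpha_i=-\alpha_{i'}$.

\begin{lem}\label{lem:root}
Suppose $G$ is simple, $P\ne G$, and condition (4) of Theorem \ref{thm:class} fails. Then there are $i\in J$ and a root $\beta$ such that $\alpha_i$ has positive coefficient in $\beta$ and $\alpha_{i'}$ has positive coefficient in $w_J\beta$.
\end{lem}
\begin{proof}
We have $\varnothing\ne J\ne I$. Let $\theta$ be the highest root and $\delta=w_J\theta$. These have the same coefficients outside $J$, so $\delta$ is positive. If $\delta$ involves some $\alpha_i$ with $i\in J$, take $\beta=\delta$.

Otherwise $\delta$ has support $I-J$, so $I-J$ is connected. Since (4) fails, $G$ is not of type $A$. In every other type there is exactly one simple root $\alpha_j$ not orthogonal to $\theta$, and its coefficient in $\theta$ is 2. As $w_J\theta\ne\theta$, we have $j\in J$. Take $i=j'$ and $\beta=w_J(\theta-\alpha_j)=\delta+\alpha_i$.
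\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (2) implies (1). A general point of $X$ has dense $P_F$-orbits, so $\ec(X^T)=0$. Thus (1) implies (3).

To see that (3) implies (4), suppose (4) fails and take $i,\beta$ from Lemma \ref{lem:root}. Let $v=w_0w_J$ be the maximum of $W^P$. We claim that $[s_i,v]$ meets $yW_J$ for every $y\in W^P$. If $s_i\le y$, then $y$ itself lies in this interval.

Otherwise $y$ does not change the coefficient of $\alpha_i$ in any root, so $y\beta>0$. The element $\tilde y=w_0yw_J$ lies in $W^P$ and sends $w_J\beta$ to $w_0y\beta<0$. It therefore changes a coefficient of $\alpha_{i'}$, so $s_{i'}\le\tilde y$. The product
\[w_0ys_i=\tilde y\cdot(s_{i'}w_J)\]
is length-additive, so the subword property gives $w_0ys_i\ge w_J$. Hence $s_i\le ys_i\le v$, proving the claim. So $\pi(R_{s_i,v})$ contains every fixed point, although its dimension is at most $\ell(v)-1=\dim X-1$.

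It remains to show that (4) implies (2). For $P=B$ this is Theorem \ref{thm:rich}. So let $X=Fl(a,\ldots,b;n)$, let $\Pi=\pi(R_{u,v})$ with $v\in W^P$, and put $M=\Pi^T$. Take $B$ upper triangular. A complete flag $\tilde x\in BvB/B$ has a basis whose $j$th vector has its last nonzero entry in position $v(j)$. Since $v$ is increasing on $[1,a]$ and on $[b+1,n]$,
\[V_{j-1}=V_j\cap\{z_{v(j)}=0\}\quad(j\le a),\qquad V_j=V_{j-1}+\C e_{v(j)}\quad(j>b).\]
Forget $V_1,\ldots,V_{a-1}$ and then $V_{n-1},\ldots,V_{b+1}$, in that order. Lemma \ref{lem:forget}(1) and its dual give $H^i(\tilde x)\cong H^i(\pi\tilde x)$ for all $i$.

The same formulas show that, on $BvB/B$, the matroids of $\tilde x$ and $\pi\tilde x$ determine each other. Indeed, each step contracts or deletes a specified element and replaces it with a loop or coloop. Since $X^\circ(M)\subseteq BvP/P$, the isomorphism $BvB/B\to BvP/P$ takes $X^\circ([u,v])$ onto $X^\circ(M)$. By Theorem \ref{thm:rich}, $X(M)=\Pi$ and $M$ is exact.
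\end{proof}

Before proving Theorem \ref{thm:typeA}, we need a positroid for which the estimate is wrong. We use the following known facts. A real complete flag in which the nonzero Pl\"ucker coordinates of each subspace have the same sign is totally nonnegative in Lusztig's sense \cite{BK,Bo}. The matroid of such a flag is a Bruhat interval \cite{KW,TW}. So its image in any $Fl(K;n)$ has a positroid as its matroid.

\begin{cex}\label{cex:246}
Let $V_j\subset\C^6$ be spanned by the first $j$ rows of
\[\begin{pmatrix}1&1&1&1&1&1\\0&0&1&1&2&2\\0&0&0&0&1&1\\0&1&0&-1&0&1\\0&0&0&1&0&-2\end{pmatrix}.\]
This flag satisfies the sign condition. For $V_4$ and $V_5$ this is easiest to see from the orthogonal complements, which consist of the vectors $(a,-a,a+c,-a-c,c,-c)$, with $a=c$ in the case of $V_5$. So the matroid $M$ of $(V_2,V_4)$ is a positroid in $Fl(2,4;6)$.

Both $V_2$ and $V_4^\perp$ have the rank-2 matroid $N$ with parallel classes $12$, $34$, $56$, and $\ec(N)=\ec(N^*)=3$. Writing $r$ and $r^*$ for the rank functions of $N$ and $N^*$, Proposition \ref{prop:formula} gives
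\[\ec(M)=\ec(N)+\ec(N^*)-\ip{\#-r^*}{2-r}=6.\]
The last term vanishes because every dependent set of $N^*$ spans $N$.

For the actual dimension, represent two points of $X^\circ(N)$ by matrices with columns $a_i\xi_p$ and $b_i\eta_p$, where $i\in\{2p-1,2p\}$. The two planes are orthogonal when
\[\sum_{p=1}^3(a_{2p-1}b_{2p-1}+a_{2p}b_{2p})\,\xi_p\otimes\eta_p=0.\]
The three tensors are linearly independent, so each coefficient must vanish. Thus $V_2$ moves in the 5-dimensional variety $X^\circ(N)$, and then $V_4^\perp$ is a general plane in a fixed 3-dimensional space. So $X(M)$ has dimension 7 in a variety of dimension 12. Its codimension is 5, not 6.
\end{cex}

\begin{proof}[Proof of Theorem \ref{thm:typeA}]
Let $K_0=K\cap[2,n-2]$. A positroid in $Fl(K;n)$ projects to a positroid in $Fl(K_0;n)$. If $K_0$ is an interval, the latter is exact by Theorem \ref{thm:class} (or trivially, if $K_0$ is empty). Then so is the former, by Lemma \ref{lem:forget}(2) and its dual.

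Otherwise $K_0$ has successive elements $a,b$ with $b\ge a+2$. Put the flag of Counterexample \ref{cex:246} in the first six coordinates of $\C^n$, and extend it to a complete flag by inserting the vectors $e_7,\ldots,e_n$. Insert $a-2$ of them before $V_1$, another $b-a-2$ between $V_4$ and $V_5$, and the rest after $V_6$. The sign condition still holds, so the image in $Fl(K;n)$ has a positroid $M$ as its matroid.

This image is the direct sum of a coordinate flag and a flag in $\C^6$ whose nontrivial members are $V_2$, $V_4$, and possibly $V_1$ and $V_5$. Each of $7,\ldots,n$ is a loop or coloop for each subspace, so the coordinate summand does not affect $\dim X(M)$. By additivity it does not affect $\ed(M)$ either. Counterexample \ref{cex:246}, together with Lemma \ref{lem:forget}(2) and its dual, shows that these two numbers differ.
\end{proof}

\section{Regular Matroids}\label{sec:regular}

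In this section $M$ is an ordinary matroid on $n$ elements, with rank function $r$ and $\kappa(M)$ connected components. Loops affect neither $\dim X(M)$ nor $\ed(M)$, so we assume there are none. Put $\chi(M)=\ip rr$. Since $\ip\#r=\sum_er(\{e\})$, Proposition \ref{prop:formula} gives $\ed(M)=n-\chi(M)$.

A regular matroid has only one realization up to row operations and column scaling \cite[\S6.6]{Ox}. So $X^\circ(M)$ is a single torus orbit, of dimension $n-\kappa(M)$, and the formula in Theorem \ref{thm:regular} becomes
\begin{equation}\label{eq:chi}
\chi(M)=\kappa(M)-\tau(M).
\end{equation}
Panzer \cite[\S\S1.1--1.2]{Pa} proved that $\chi(M)=\kappa(M)$ for graphic and cographic $M$. He also showed that Speyer's polynomial satisfies $g_M'(-1)=(-1)^{\kappa(M)-1}\chi(M)$ when $M$ has no loops or coloops. So \eqref{eq:chi} computes $g'_M(-1)$ for regular matroids as well.

We need to understand how $\chi$ behaves under 3-sums. Call a function \defof{monotone} if it is the indicator of a nonempty family of sets closed under taking supersets. Directly from the definition of the pairing,
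\begin{equation}\label{eq:mono}
\ip fg=\ip f{fg}\quad\text{and}\quad\ip ff=\ip f1=1\qquad\text{for monotone }f.
\end{equation}
For vertices $a,b$ of a graph, let $h_{ab}(S)$ be 1 if the edge set $S$ connects $a$ to $b$, and 0 otherwise.

\begin{lem}\label{lem:graph}
If some edge set connects $a$ to $b$ but not to $c$, then $\ip{h_{ab}}{h_{ac}}=0$. (We allow $a=b$.)
\end{lem}
\begin{proof}
Call an edge set \emph{rooted} if it is empty or forms a connected subgraph containing $a$. The value $h_{ab}(S)$ depends only on the largest rooted subset of $S$. By M\"obius inversion, $h_{ab}$ is a linear combination of the indicator functions $[S\supseteq A]$ with $A$ rooted. Since $\ip{[S\supseteq A]}g=g(A)$, the pairing $\ip{h_{ab}}g$ depends only on the values of $g$ on rooted sets.

On rooted sets $1-h_{ac}$ agrees with $[S\subseteq D]$, where $D$ is the set of edges not meeting $c$. So $\ip{h_{ab}}{1-h_{ac}}=h_{ab}(D)=1=\ip{h_{ab}}1$.
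\end{proof}

Let $M_1,M_2$ be binary matroids on $E_1\sqcup\Delta$ and $E_2\sqcup\Delta$. Assume that $\Delta$ is either a single nonloop or a three-element circuit in both, and that it lies in the closure of $E_i$ in $M_i$. Represent them over $\mathbb F_2$ in spaces that meet exactly in $\mspan\Delta$. The resulting matroid on $E_1\sqcup E_2$ is their \defof{sum along $\Delta$}. It is a 2-sum if $\#\Delta=1$ and both $\#E_i\ge2$, and a 3-sum if $\#\Delta=3$ and both $\#E_i\ge4$.

For $p\in\Delta$, let $f_p$ be the monotone function indicating the subsets of $E_1$ that span $p$, and let $f_\Delta$ indicate those that span $\Delta$. When $\#\Delta=3$ we have $f_\Delta=f_pf_q$ for any $p\ne q$, and we put $\gamma_p(M_1)=\ip{f_p}{f_\Delta}=\ip{f_p}{f_q}$. Define $g_p$, $g_\Delta$ and $\gamma_p(M_2)$ on $E_2$ in the same way.

\begin{lem}\label{lem:sum}
If $M$ is the sum of $M_1$ and $M_2$ along $\Delta$, then
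\[\chi(M)=\chi(M_1)+\chi(M_2)-1+\sum_{p\in\Delta}\gamma_p(M_1)\gamma_p(M_2),\]
where the last term is omitted if $\#\Delta=1$.
\end{lem}
\begin{proof}
Let $r_i$ be the rank function on $E_i$. Then $r=r_1\otimes1+1\otimes r_2-d$, where $d(S_1\sqcup S_2)=\dim(\mspan S_1\cap\mspan S_2)$. If $\Delta=\{p\}$, then $d=f_p\otimes g_p$ and $\ip dd=1$. If $\#\Delta=3$, then $\Delta$ contains every nonzero vector in its span, so
\[d=\sum_pf_p\otimes g_p-f_\Delta\otimes g_\Delta.\]
Writing $\Gamma=\sum_p\gamma_p(M_1)\gamma_p(M_2)$, we get from \eqref{eq:mono} that $\ip dd=(3+2\Gamma)-\Gamma-3+1=1+\Gamma$.

Put $d_i(S)=\dim(\mspan S\cap\mspan\Delta)$ for $S\subseteq E_i$. Expanding with the product rule, and using $\ip1g=g(\varnothing)$ and $\ip f1=f(E)$, gives
\[\chi(M)=\ip{r_1-d_1}{r_1}+\ip{r_2-d_2}{r_2}+\ip dd.\]
Apply this with $M_2$ replaced by $\Delta$ with each element doubled. The sum is then isomorphic to $M_1$, we have $d_2=r_2$, and the numbers $\gamma_p(M_2)$ vanish by Lemma \ref{lem:graph}. So $\chi(M_1)=\ip{r_1-d_1}{r_1}+1$. The same holds for $M_2$, and the result follows.
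\end{proof}

\begin{lem}\label{lem:gamma}
Suppose a 3-sum $M$ of $M_1$ and $M_2$ is 3-connected, and $M_1$ is graphic or cographic. Then $\gamma_p(M_1)=0$ for every $p\in\Delta$.
\end{lem}
\begin{proof}
Write $\Delta=\{p,q,s\}$. We first show that $f_p\ne f_\Delta$, that is, that some subset of $E_1$ spans $p$ but not $\Delta$. Choose a basis $A$ of $M_1/\Delta$. Each $e\in E_1-A$ is uniquely the sum of a vector $\sigma(e)\in\mspan\Delta$ and some elements of $A$. Form a bipartite graph on $E_1$ by joining $e$ to those elements. If some $\sigma(e)=p$, then $A\cup\{e\}$ is the set we want, so assume there is no such $e$.

Suppose no path joins an element with $\sigma=q$ to one with $\sigma=s$. Then $E_1=E'\sqcup E''$, where $E'$ lies in the span of $(A\cap E')\cup\{q\}$ and $E''$ in the span of $(A\cap E'')\cup\{s\}$. The span of either part meets the span of the rest of $M$ in dimension at most 1. One of the parts has at least two elements, which contradicts 3-connectivity.

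So take a shortest such path $e_0,a_1,e_1,\ldots,a_m,e_m$. It is an induced path, and $\sigma(e_j)=0$ for $0<j<m$. Modulo the span of $A'=A-\{a_1,\ldots,a_m\}$, the vectors $e_0,\ldots,e_m$ are
\[q+a_1,\quad a_1+a_2,\quad\ldots,\quad a_m+s.\]
So the span of $A'\cup\{e_0,\ldots,e_m\}$ meets $\mspan\Delta$ exactly in the span of $q+s=p$. This proves $f_p\ne f_\Delta$.

If $M_1$ is graphic, with $p=ab$ and $q=ac$, then $\gamma_p(M_1)=\ip{h_{ab}}{h_{ac}}=0$ by Lemma \ref{lem:graph}.

If $M_1$ is cographic, then $\Delta$ is an edge cut in a graph. Call the ends of $p$ on the two sides $p'$ and $p''$, and similarly for $q$ and $s$. The function $k_{pq}=h_{p'q'}\otimes h_{p''q''}$ indicates the subsets of $E_1$ which, together with $p$ and $q$, contain a cycle through both. The product of any two of $k_{pq},k_{ps},k_{qs}$ is the same monotone function $k$. A set $S$ fails to span $p$ exactly when $p$ lies on a cycle avoiding $S$, and such a cycle uses exactly two edges of $\Delta$. So, as functions of $E_1-S$,
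\[f_p=1-k_{pq}-k_{ps}+k,\qquad f_p-f_\Delta=k_{qs}-k.\]
Passing to complements exchanges the two arguments of the pairing. By \eqref{eq:mono},
\[1-\gamma_p(M_1)=\ip{k_{qs}-k}{1-k_{pq}-k_{ps}+k}=1-\ip{k_{qs}}{k_{pq}}.\]
Thus $\gamma_p(M_1)=\ip{h_{q's'}}{h_{q'p'}}\ip{h_{q''s''}}{h_{q''p''}}$. Since $f_p\ne f_\Delta$, some set has $k_{qs}=1$ and $k_{pq}=0$. So one of the two factors vanishes by Lemma \ref{lem:graph}.
\end{proof}

We use the following parts of Seymour's decomposition theory \cite{Se}. A 3-connected regular matroid with an $R_{10}$ minor is isomorphic to $R_{10}$. If a 3-sum is 3-connected, then both summands are isomorphic to proper minors of it. Finally, a 3-connected regular matroid that is not graphic, cographic or $R_{10}$ is a 3-sum in which one summand is graphic or cographic. (For this last form, remove a leaf from the tree in \cite[Theorem 6]{AF}.)

\begin{proof}[Proof of Theorem \ref{thm:regular}]
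The pieces of $M$ are isomorphic to minors of $M$, and an $R_{10}$ minor of a direct sum or 2-sum occurs in one of the summands. So $\tau(M)=0$ exactly when $M$ has no $R_{10}$ minor, and it is enough to prove \eqref{eq:chi}.

We induct on $n$. Since $\chi$ is additive under direct sums, Lemma \ref{lem:sum} reduces us to the case where $M$ is 3-connected. If $M$ is graphic or cographic, we use Panzer's theorem.

Next let $M=R_{10}$. In Ford's recursion the only nonspanning sets that contribute are the 15 four-element circuits, of corank 2, and the 15 six-element hyperplanes. Each of these hyperplanes has nullity 2 and contains three of the circuits, so it has coefficient $-1$. Hence $\ec(M)=30-15=15$, so $\ed(M)=10$ and $\chi(M)=0$, in agreement with \cite{Pa}.

In the remaining case, $M$ has no $R_{10}$ minor and is a 3-sum of $M_1$ and $M_2$ with $M_1$ graphic or cographic. Each $M_i$ is a smaller regular matroid with no $R_{10}$ minor. Each is connected, since a component not containing $\Delta$ would be a component of $M$. By induction $\chi(M_1)=\chi(M_2)=1$, and Lemmas \ref{lem:sum} and \ref{lem:gamma} give $\chi(M)=1$.
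\end{proof}

\end{document}
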